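# A short proof that the Leray model of a matroid computes the Orlik–Solomon algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bibby, Denham and Feichtner attached a differential graded algebra, the Leray model, to every matroid with a partial building set. They proved that it is quasi-isomorphic to the Orlik–Solomon algebra. We give a short proof that works directly with the defining relations. Each combinatorial blowup factors into two maps. After a linear change of variables, the first adds a contractible summand. The second divides by an ideal on which "multiply by $e_a$, then divide by $de_a$" is a contracting homotopy. The proof uses no Gröbner bases, duality, sheaves or spectral sequences, and it is valid over any commutative ring.

## 1. Introduction

### The theorem

Fix a commutative ring $k$. Let $L$ be a finite geometric lattice with set of atoms $E$, and let $M$ be the corresponding simple matroid on $E$. For a circuit $C=\{a_1,\dots,a_m\}$ of $M$, put
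$$\partial e_C=\sum_i(-1)^{i-1}e_{C\setminus a_i}=(e_{a_2}-e_{a_1})\cdots(e_{a_m}-e_{a_1}).$$
The *Orlik–Solomon algebra* $\mathrm{OS}(M)$ is the exterior algebra $\Lambda_k[e_a:a\in E]$ modulo all the $\partial e_C$. Its subalgebra generated by the differences $e_a-e_b$ is the *projective Orlik–Solomon algebra* $\overline{\mathrm{OS}}(M)$. Both carry the zero differential.

A *building set* [DP, FK] is a subset $\mathcal G\subseteq L\setminus\{\hat0\}$ with the following property. If $f>\hat0$ and $f_1,\dots,f_m$ are the maximal elements of $\mathcal G_{\le f}$, then there is a poset isomorphism $\prod_i[\hat0,f_i]\to[\hat0,f]$ sending each $(\hat0,\dots,f_i,\dots,\hat0)$ to $f_i$. We fix a building set $\mathcal G$.

A *partial building set* is a set $\mathcal H$ with $E\subseteq\mathcal H\subseteq\mathcal G$ such that $\mathcal H\setminus E$ is upward closed in $\mathcal G$. A subset of $\mathcal H$ is *$\mathcal H$-nested* if it contains no antichain of size at least two whose join lies in $\mathcal H$.

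Let
$$R(\mathcal H)=\Lambda_k[e_h:h\in\mathcal H]\otimes k[x_h:h\in\mathcal H],\qquad de_h=x_h,\quad dx_h=0,$$
with $e_h$ in bidegree $(0,1)$ and $x_h$ in bidegree $(2,0)$. The *support* of a monomial is the set of $h$ such that $e_h$ or $x_h$ occurs in it. Let $I(\mathcal H)$ be the ideal generated by

* (i) the monomials whose support is not $\mathcal H$-nested;
* (ii) the elements $\partial e_C$, for the circuits $C$ of $M$;
* (iii) the elements $c_a=\sum_{h\in\mathcal H,\ h\ge a}x_h$, for $a\in E$.

The *Leray model* is $\hat B(\mathcal H)=R(\mathcal H)/I(\mathcal H)$. If $\hat1\in\mathcal H$, its projective version $B(\mathcal H)$ is the subalgebra generated by all the variables except $e_{\hat1}$. For $k=\mathbb Q$ these are the algebras of [BDF, Definition 5.1.1]. Section 5 reconciles two small differences in wording.

**Theorem.** *For every partial building set $\mathcal H$, the ideal $I(\mathcal H)$ is stable under $d$, and*
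$$e_a\longmapsto u_a=\sum_{h\in\mathcal H,\ h\ge a}e_h$$
*defines a quasi-isomorphism of differential graded algebras $\Phi\colon\mathrm{OS}(M)\to\hat B(\mathcal H)$. If $\hat1\in\mathcal H$, then $\Phi$ restricts to a quasi-isomorphism $\overline{\mathrm{OS}}(M)\to B(\mathcal H)$.*

### Previous proofs

For a complex hyperplane arrangement and $\mathcal H=\mathcal G$, the Leray model is the Morgan model of the wonderful compactification of De Concini and Procesi [DP]. The rational statement then follows from mixed Hodge theory.

For arbitrary matroids, with $k=\mathbb Q$ and $\hat1\in\mathcal H$, the Theorem is the main result of Bibby, Denham and Feichtner [BDF, Theorem 5.5.1]. Their proof uses a Gröbner basis of $I(\mathcal H)$, tensor decompositions and Poincaré duality for the Chow rings of strata, and sheaf cohomology on the poset of intervals of a blown-up semilattice.

Three later approaches treat full building sets, $\mathcal H=\mathcal G$.

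* Pagaria and Pezzoli [PP], extending work of Yuzvinsky [Y], compute the cohomology of the model for all polymatroids. They use a Gröbner basis and algebraic Morse theory.
* Coron [C] interprets the theorem as Koszulness of an operad of Chow rings. He reproves that Koszulness by developing Gröbner bases for operads over a Feynman category.
* Amini and Piquerez [AP] prove the corresponding exact sequence, the tropical Deligne resolution, for homologically smooth simplicial tropical fans. Its application to matroids rests on tropical Poincaré duality for Bergman fans and on the comparison of tropical cohomology with Chow rings.

I know of no proof other than [BDF] that covers partial building sets.

### What is new

The contribution is the proof. It covers all partial building sets and assumes only textbook facts about matroids, such as basis exchange. It never constructs a basis of the model, of a Chow ring, or of $\mathrm{OS}(M)$. It also extends the statement of [BDF] to arbitrary coefficients.

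We keep from [BDF] the induction that adds one element $p$ to $\mathcal H$ at a time, and the comparison map $\phi$. The new step is a factorization of $\phi$,
$$\hat B(\mathcal H)\hookrightarrow\widetilde B\twoheadrightarrow\hat B(\mathcal H\cup\{p\}),$$
in which each map is a quasi-isomorphism for an elementary reason. It imitates the familiar construction of a stellar subdivision: attach a cone over the star of a face, then delete all faces containing that face. The two families of relations involved are analogues of those in Keel's presentation of the Chow ring of a blowup [K]. None of the cited results is used in the proof.

## 2. Three elementary facts

**Building sets.** We need only two standard properties.

* **(G1)** If $C$ is a circuit, then $\bigvee C\in\mathcal G$.
* **(G2)** If $g,h\in\mathcal G$ and $g\wedge h\ne\hat0$, then $g\vee h\in\mathcal G$.

To prove them, note that the isomorphism in the definition shows that each atom below $f$ lies below exactly one $f_i$, and that $\operatorname{rk}f=\sum_i\operatorname{rk}f_i$. Thus $M|f=\bigoplus_iM|f_i$. If $f=\bigvee C$, then $C$ lies in one summand, so $f$ is one of the $f_i$. If $f=g\vee h$, then $g\le f_i$ and $h\le f_j$ for some $i,j$. A common atom forces $i=j$, so again $f=f_i$.

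**Nested sets.** Call $h\in L\setminus\{\hat0\}$ a *witness* for a set $S\subseteq L$ if
$$h=\bigvee S_{<h},\qquad\text{where }S_{<h}=\{s\in S:s<h\}.$$
A witness is never an atom, and a witness for $S$ is a witness for every larger set. Passing to the maximal elements of $S_{<h}$ shows that a set $S\subseteq\mathcal H$ is $\mathcal H$-nested if and only if it has no witness in $\mathcal H$.

**The grading by flats.** Since $e_C=\pm e_a\,\partial e_C$ for $a\in C$, the monomial $e_S$ vanishes in $\mathrm{OS}(M)$ whenever $S$ is dependent. Grade the exterior algebra by the monoid $(L,\vee)$, giving $e_S$ the degree $\bigvee S$. Every $\partial e_C$ is homogeneous. Hence we have the classical decomposition [OS]
$$\mathrm{OS}(M)=\bigoplus_{f\in L}\mathrm{OS}(M)_f,\tag{1}$$
where $\mathrm{OS}(M)_f$ is spanned by the $e_S$ with $S$ a basis of $f$.

## 3. One blowup

Let $\mathcal H$ and $\mathcal H'=\mathcal H\sqcup\{p\}$ be partial building sets. Let $P\subseteq E$ be the set of atoms below $p$, and let $r=\operatorname{rk}p$. Write $R,I,c_a$ for the objects attached to $\mathcal H$, and $R',I',c_a'$ for those attached to $\mathcal H'$. Thus $R\subset R'$.

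Let $\tau$ be the automorphism of the differential graded algebra $R'$ given by
$$\tau(e_a)=e_a+e_p,\qquad\tau(x_a)=x_a+x_p\qquad(a\in P),$$
with all other variables fixed.

**Proposition.** *Suppose that $I$ is stable under $d$. Then so is $I'$, and $\tau|_R$ induces a quasi-isomorphism $\phi\colon\hat B(\mathcal H)\to\hat B(\mathcal H')$.*

The proof occupies the rest of this section.

### 3.1. How the relations change

By upward closure, the elements of $\mathcal H$ below $p$ are exactly those of $P$, and every element of $\mathcal G$ strictly above $p$ lies in $\mathcal H$. So (G2) gives
$$g\in\mathcal G,\quad g\wedge p\ne\hat0,\quad g\not\le p\qquad\Longrightarrow\qquad p<g\vee p\in\mathcal H.\tag{2}$$

Call a set $S\subseteq\mathcal H\setminus P$ *far* if $S\cup P$ has a witness in $\mathcal H$. We use the following ideals of $R'$:

* $N$ and $N'$, generated by the relations (i) for $\mathcal H$ and for $\mathcal H'$, respectively;
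* $K$, generated by the monomials whose support is far;
* $J$, generated by the monomials whose support is a subset of $P$ with join $p$;
* $\mathfrak m=(e_p,x_p)$.

All are stable under $d$, because $d$ sends a monomial to a combination of monomials with the same support.

**Lemma 1.**

(a) *$JK\subseteq N\subseteq K$, and $N'=N+\mathfrak mK+J$.*

(b) *If a circuit $C$ meets $P$ and is not contained in $P$, then $\partial e_C\in K$.*

(c) *Let $a\in P$ and $h\in\mathcal H$, with $h>a$ and $h\not\ge p$. Then $x_h\in K$. Moreover $\mu x_h\in N$ for every monomial $\mu$ whose support $Q$ satisfies $Q\subseteq P$ and $a\vee\bigvee Q=p$.*

*Proof.* (a) Every subset of $\mathcal H'$ has the form $S\cup Q$ with $S\subseteq\mathcal H\setminus P$ and $Q\subseteq P\cup\{p\}$. Suppose that $S\cup Q$ has a witness $h\in\mathcal H$. We claim that $S\cup Q'$ then has a witness in $\mathcal H$, for every $Q'\subseteq P\cup\{p\}$ with join $p$.

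If $h\wedge p=\hat0$, then no element of $Q$ lies below $h$, so $h$ is already a witness for $S$. Otherwise (2) applies to $h$, since $h$ is not an atom and hence $h\not\le p$. Then $h\vee p\in\mathcal H$ is the join of $S_{<h}\cup Q'$ and lies strictly above every element of that set. This proves the claim.

Applying the claim with $Q'=P$, and then with $Q=P$, we obtain:

> If $S\cup Q$ has a witness in $\mathcal H$, then $S$ is far. The converse holds when $\bigvee Q=p$.

For $Q\subseteq P$, these two statements give $N\subseteq K$ and $JK\subseteq N$. They also show that $S\cup Q$ has a witness in $\mathcal H'$ in exactly the following cases:

* $p\notin Q$, and $S\cup Q$ has a witness in $\mathcal H$;
* $p\in Q$, and $S$ is far;
* $p$ is itself a witness, that is, $\bigvee(Q\cap P)=p$.

The monomials with these supports generate $N$, $\mathfrak mK$ and $J$, respectively.

(b) By (G1) and (2), $p\vee\bigvee C$ lies in $\mathcal H$. For each $b\in C$ it is a witness for $(C\setminus b)\cup P$, because $C\setminus b$ and $C$ have the same join. So every term of $\partial e_C$ lies in $K$.

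(c) By (2), $h\vee p\in\mathcal H$. This element equals $h\vee\bigvee Q$ and lies strictly above both $h$ and $p$. So it is a witness for $\{h\}\cup Q$, and $\mu x_h\in N$. The case $Q=P$ shows that $\{h\}$ is far. ∎

Define the intermediate algebra by leaving out $J$:
$$\widetilde I=N+\mathfrak mK+(\partial e_C:C\text{ a circuit})+(c'_a:a\in E),\qquad\widetilde B=R'/\widetilde I.$$
By Lemma 1(a), $I'=\widetilde I+J$. Therefore
$$\hat B(\mathcal H')=\widetilde B/\mathcal J,\qquad\text{where $\mathcal J$ is the image of $J$ in $\widetilde B$.}\tag{3}$$

### 3.2. The first map adds a contractible summand

**Lemma 2.** *The ideal $\widetilde I$ is stable under $d$, and $\tau|_R$ induces an injective quasi-isomorphism $\iota\colon\hat B(\mathcal H)\to\widetilde B$.*

*Proof.* The automorphism $\tau$ fixes the generators of $K$ and of $\mathfrak m$, and it is the identity modulo $\mathfrak m$. Hence $\tau(\mathfrak mK)=\mathfrak mK$, and
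$$\tau(y)\equiv y\pmod{\mathfrak mK}\qquad\text{for all }y\in K.$$
By Lemma 1(a,b), this congruence applies to the generators of $N$, and to $\partial e_C$ when $C$ meets both $P$ and $E\setminus P$. Every other $\partial e_C$ is a product of differences $e_a-e_b$ that are fixed by $\tau$. Finally, $\tau(c_a)=c'_a$ for all $a\in E$. Therefore
$$\tau(IR'+\mathfrak mK)=\widetilde I.$$
In particular $\widetilde I$ is stable under $d$, and $\tau$ identifies $R'/(IR'+\mathfrak mK)$ with $\widetilde B$.

Let $U$ be the span of the monomials $e_px_p^n$ and $x_p^{n+1}$ for $n\ge0$, so that $R'=R\oplus(R\otimes U)$. Let $K_0$ be the ideal of $R$ with the same generators as $K$. As complexes,
$$R'/(IR'+\mathfrak mK)=\hat B(\mathcal H)\ \oplus\ \bigl(R/(I+K_0)\bigr)\otimes U.$$
The complex $U$ is contractible, since $d(e_px_p^n)=x_p^{n+1}$. So the second summand is contractible. ∎

### 3.3. The second map has acyclic kernel

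We study $\mathcal J$ through the differential graded algebra $W=R'/(\widetilde I+K)$. Put
$$\xi=-x_p-\sum_{h\in\mathcal H,\ h>p}x_h.$$
For $a\in P$ we have
$$c'_a=x_a-\xi+\sum_{h\in\mathcal H,\ h>a,\ h\not\ge p}x_h.\tag{4}$$
By Lemma 1 and (4), the ideal $\widetilde I+K$ is generated by three groups of elements:

* the $\partial e_C$ with $C\subseteq P$;
* the $x_a-\xi$ with $a\in P$;
* the generators of $K$, the $\partial e_C$ with $C\cap P=\emptyset$, and the $c'_b$ with $b\in E\setminus P$.

The first group defines $A=\mathrm{OS}(M|P)$. The second eliminates the variables $x_a$ for $a\in P$. The third involves only the variables indexed by $\mathcal H\setminus P$; let $D$ be the algebra it defines on those variables. Using $\xi$ as a variable in place of $x_p$, we get an identification of algebras
$$W=A\otimes V,\qquad V=D\otimes\Lambda_k[e_p]\otimes k[\xi].\tag{5}$$
In particular, multiplication by $\xi$ is injective on $W$. Also $de_a=\xi$ in $W$ for every $a\in P$.

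**Lemma 3.** *The projection $\widetilde B\to W$ maps $\mathcal J$ isomorphically onto*
$$\bigoplus_{j=0}^rA^j\otimes\xi^{\,r-j}V.$$

*Proof.* Write $x_T=\prod_{a\in T}x_a$. We first show that
$$e_Sx_T=e_Sx_{T'}\ \text{ in }\widetilde B\qquad\text{whenever $S\sqcup T$ and $S\sqcup T'$ are bases of $p$.}\tag{6}$$
By basis exchange, we may assume that $T=T_0\sqcup\{a\}$ and $T'=T_0\sqcup\{b\}$. Multiply (4) by $e_Sx_{T_0}$ and apply Lemma 1(c). This gives $e_Sx_{T_0}x_a=e_Sx_{T_0}\xi$ in $\widetilde B$. The same holds for $b$, which proves (6).

For each flat $f\le p$, choose $T_f\subseteq P$ of size $r-\operatorname{rk}f$ with $f\vee\bigvee T_f=p$. The relations (ii) give an algebra map $A\to\widetilde B$ with $e_a\mapsto e_a$, and $\omega x_{T_f}\in\mathcal J$ for all $\omega\in A_f$. Since $JK\subseteq N$, the ideal $\mathcal J$ is a $W$-module. By (1) and (5), we can therefore define a $k$-linear map
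$$\gamma\colon W\to\mathcal J,\qquad\gamma(\omega\otimes v)=(\omega x_{T_f})\cdot v\qquad(\omega\in A_f,\ v\in V).$$

This map is surjective. Indeed, $\mathcal J$ is spanned by the monomials whose support contains a subset of $P$ with join $p$. Take such a monomial, and let $S$ be the set of $a\in P$ for which $e_a$ occurs in it. If $S$ is dependent, the monomial is zero in $\widetilde B$. Otherwise extend $S$, within the support, to a basis $S\sqcup T$ of $p$. The monomial is then $\pm e_Sx_T\nu$, where $\nu$ contains no $e_a$ with $a\in P$. So the image $v$ of $\nu$ in $W$ lies in $V$. By (6), the monomial equals $\pm\gamma(e_S\otimes v)$.

The composite $W\xrightarrow{\gamma}\mathcal J\to W$ is multiplication by $\xi^{\,r-\operatorname{rk}f}$ on each summand $A_f\otimes V$. So the composite is injective and has the stated image. Since $\gamma$ is surjective, the lemma follows. ∎

**Lemma 4.** *The complex $\mathcal J$ is acyclic.*

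*Proof.* Use Lemma 3 to regard $\mathcal J$ as a subcomplex of $W$, and fix $a\in P$. Since $e_aA^j\subseteq A^{j+1}$ and $A^{r+1}=0$, Lemma 3 gives
$$e_a\mathcal J\subseteq\xi\mathcal J.$$
Let $z\in\mathcal J$ be a cocycle, and write $e_az=\xi y$ with $y\in\mathcal J$. Applying $d$ gives $\xi z=\xi\,dy$. Multiplication by $\xi$ is injective on $W$, so $z=dy$. ∎

*Proof of the Proposition.* The ideal $I'=\widetilde I+J$ is stable under $d$ by Lemma 2. The map $\phi$ is $\iota$ followed by the quotient map in (3). These are quasi-isomorphisms by Lemmas 2 and 4, respectively. ∎

## 4. Proof of the Theorem

We use induction on $|\mathcal H\setminus E|$. If $\mathcal H=E$, then every subset is nested and $c_a=x_a$. So $I(E)$ is stable under $d$, the algebra $\hat B(E)$ is $\mathrm{OS}(M)$ with zero differential, and $\Phi$ is the identity.

Any other partial building set $\mathcal H'$ has the form $\mathcal H\sqcup\{p\}$ with $\mathcal H$ a partial building set: take $p$ minimal in $\mathcal H'\setminus E$. The quasi-isomorphism $\phi$ of the Proposition sends $u_a$ to $u_a+e_p$ if $a<p$, and to $u_a$ otherwise. In both cases the result is the element $u_a$ attached to $\mathcal H'$. So $\phi\circ\Phi$ is the required quasi-isomorphism for $\mathcal H'$. This proves the first assertion.

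Now suppose that $\hat1\in\mathcal H$, and abbreviate $\hat B=\hat B(\mathcal H)$ and $B=B(\mathcal H)$. Adding $\hat1$ to a set does not change its witnesses. So $I(\mathcal H)$ is generated by elements that do not involve $e_{\hat1}$, and
$$\hat B=B\otimes\Lambda_k[e_{\hat1}]\quad\text{as algebras.}\tag{7}$$
Fix $a\in E$. We have $u_a-e_{\hat1}\in B$ and $du_a=c_a=0$. Hence $\hat B=B\oplus u_aB$ as complexes.

On the other side, $\mathrm{OS}(M)=\overline{\mathrm{OS}}(M)+e_a\overline{\mathrm{OS}}(M)$. The differences $u_b-u_{b'}$ lie in $B$, so $\Phi$ maps the first term into $B$ and the second into $u_aB$. We have shown that
$$\mathrm{OS}(M)\longrightarrow H(\hat B)=H(B)\oplus H(u_aB)$$
is bijective. It follows that $\overline{\mathrm{OS}}(M)\to H(B)$ is bijective. ∎

## 5. Complements

### Agreement with the definitions of [BDF]

In [BDF], relation (ii) is imposed only for nested sets that are circuits in a lower interval of the blown-up semilattice. This gives the same ideal, for the following reasons.

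By the definition of a combinatorial blowup, each new lower interval is the product of an old one with a two-element chain. Such a product has no new circuits, so all the circuits in question are circuits of $M$.

Conversely, let $C$ be a circuit of $M$. If $\bigvee C\notin\mathcal H$, then by (G1) and upward closure no element of $\mathcal H\setminus E$ lies below $\bigvee C$. So $C$ is nested, the interval $[\hat0,\bigvee C]$ survives every blowup, and $\partial e_C$ is one of the relations of [BDF]. If $\bigvee C\in\mathcal H$, then $\bigvee C$ is a witness for each $C\setminus b$. In that case every term of $\partial e_C$ is already a relation of type (i).

The projective model is written in [BDF] as the quotient algebra $\hat B/(e_{\hat1})$. By (7), our subalgebra $B$ maps isomorphically onto this quotient. The differential on the quotient is the one obtained through this identification, namely $de_h=x_h$ for $h\ne\hat1$.

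### Injectivity of the blowup maps

The map $\phi$ is shown to be injective in [BDF, §5.5] by means of the Gröbner basis. We did not need this fact, but it also follows from Lemma 3.

Suppose that $\phi(z)=0$, so that $\iota(z)\in\mathcal J$. Let $w$ be the image of $\iota(z)$ in $W$. For $a\in P$, the image of $\tau(x_a)$ in $W$ is $\xi+x_p\in D$. So $w$ lies in the subalgebra generated by $D$ and the elements $e_a+e_p$ with $a\in P$.

Fix $b\in P$. By (5), there is an algebra endomorphism $\rho$ of $W$ that is the identity on $D$ and satisfies
$$\rho(e_a)=e_a-e_b\quad(a\in P),\qquad\rho(e_p)=e_p+e_b,\qquad\rho(\xi)=0.$$
It fixes $w$. It also kills $A^r$: for a basis $S$ of $p$, the product $\prod_{a\in S}(e_a-e_b)$ is zero if $b\in S$, and otherwise is a multiple of $\partial e_C$ for the circuit $C\subseteq S\cup\{b\}$. By Lemma 3, $\rho$ therefore kills the image of $\mathcal J$. Hence $w=\rho(w)=0$. Lemma 3 now gives $\iota(z)=0$, and Lemma 2 gives $z=0$.
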